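\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Global dynamics of $q{\rm P}_{\rm I}$]{Global dynamics of the $q$-difference first Painlev\'e equation in its initial-value space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behaviour as $n\to+\infty$ of every solution of the $q$-discrete first Painlev\'e equation, for all $|q|>1$. A solution either tends to a cycle of period three, belongs to one of three unbounded one-parameter families, or is a vanishing (quicksilver) solution. The vanishing solutions form a properly embedded transcendental copy of $\C$ in the initial-value space. Passing to the limit maps its complement biholomorphically onto an open surface of type $A_8^{(1)}$. We also find the exact rate at which the anti-canonical divisor repels: if a trajectory starts at distance $d$ from it, the greatest distance that it ever reaches is comparable to $d^{2\sqrt2/3}$.
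\end{abstract}

\maketitle

\section{Introduction}

Sakai's geometric theory \cite{Sak} provides a phase space for each discrete Painlev\'e equation, but it does not say where a given trajectory goes. We answer this question for
\begin{equation}\label{qP1}
q{\rm P}_{\rm I}:\qquad w_{n+1}\,w_n^2\,w_{n-1}=w_n-t_n,\qquad t_n=t_0\,q^{-n},
\end{equation}
as $n\to+\infty$, where $t_0\ne0$ and $|q|>1$ are arbitrary complex numbers. This is the limit in which the independent variable $\xi=1/t$ tends to infinity. Throughout, $p=1/q$ and $\lambda=q^{-3}$.

Joshi and Lobb \cite{JL} constructed the initial value space of \eqref{qP1} explicitly. It is a rational surface whose anti-canonical divisor $D$ is a cycle of eight curves. They showed that the iteration permutes these curves, that one step carries points near an exceptional line elsewhere, and that the flow near the origin resembles a saddle. These calculations concern a bounded number of steps. Our aim is to follow every trajectory for all $n\geq0$.

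By a \emph{solution} we mean a point of the complement $X$ of $D$. This includes the sequences that pass through zeros and poles.

\subsection{Autonomous Limit}
At $t=0$ the equation becomes $w_{n+1}w_nw_{n-1}=1$, and all its solutions have period three. We use the following deformation of its invariant, together with a measure of its size:
\begin{equation}\label{H}
\begin{aligned}
H_n&=p\,w_{n-1}w_n+\frac1{w_n}+q\,w_nw_{n+1},\\
\rho_n&=1+\operatorname{median}\bigl(|H_{n-1}|,|H_n|,|H_{n+1}|\bigr).
\end{aligned}
\end{equation}
Lemma \ref{distance} shows that $1/\rho_n$ is comparable, on each fibre, to the distance from $D$, and we take it as our measure of that distance. The use of a reciprocal energy for this purpose comes from Duistermaat and Joshi's study \cite{DJ} of the differential equation ${\rm P}_{\rm I}$.

\subsection{Fixed points}
For fixed $q$, earlier work on this limit has concentrated on nearly stationary solutions. Ohyama \cite{Ohy} studied their formal expansions. Joshi \cite{Jos} proved that there are true solutions with $w_n\sim t_n$, which she named \emph{quicksilver} solutions. Joshi and Olde Daalhuis \cite{JOD} developed their exponentially improved asymptotics, and Holroyd \cite{Hol} has recently constructed local families of such solutions for $q{\rm P}_{\rm II}$. Stokes phenomena as $q\to1$ are treated in \cite{JLL}, and elliptic approximations obtained by averaging in \cite{JLiu}.

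For $q{\rm P}_{\rm VI}$, asymptotics of general solutions have been obtained with the help of the associated linear problem \cite{Man,Rof}. We know of no earlier classification of all solutions of \eqref{qP1}. Ours uses no linear problem.

\subsection{Main Results}

\begin{theorem}\label{T1}
Every solution has exactly one of the following behaviours as $n\to+\infty$.
\begin{itemize}
\item[(I)] $(w_{3k},w_{3k+1},w_{3k+2})\to(a,b,c)\in\C^3$, where $abc=1$.
\item[(II)] Along one residue class $n\equiv j\pmod 3$, $H_n$ has a finite limit $P$, and
\[
w_n\sim\frac{t_n}{1-q^{-3}},\qquad w_{n+1}\sim\frac{t_{n+1}}{1-q^{3}},\qquad
w_{n+2}\sim\frac{(1-q^3)(1-q^{-3})}{t_{n+2}^2}.
\]
\item[(III)] $w_n\sim t_n$.
\end{itemize}
Each triple with $abc=1$, and each pair $(j,P)\in(\mathbb Z/3)\times\C$, belongs to exactly one solution. In cases {\rm (I)} and {\rm (II)}, for large $n$ in each residue class, $w_n$ is the sum of a convergent Laurent series in $t_n$.
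\end{theorem}

In particular, every solution has only finitely many zeros and poles with $n\ge0$. If $q>1$ and $t_0<0$, every solution with $w_0,w_1>0$ stays positive and is therefore of type (I).

\begin{theorem}\label{T2}
The solutions of type {\rm (III)} form a closed complex submanifold $Q\subset X$. It is biholomorphic to $\C$ and lies in no algebraic curve. The map sending a solution of type {\rm (I)} to $(a,b)$ extends to a symplectic biholomorphism $X\setminus Q\to X_\infty$, where $X_\infty$ is the open surface of type $A_8^{(1)}$ defined in \S\ref{s:limit}.
\end{theorem}

\begin{theorem}\label{T3}
Put $\ell=\log|q|$, $\gamma=2\sqrt2/3$ and $A=\log\rho_0$. For every solution with $A$ sufficiently large there is $N\in[\gamma A/\ell,\infty]$ such that
\begin{equation}\label{law}
\log\rho_n=O(1)+
\begin{cases}
\frac18\Bigl(\sqrt{64A^2+9\ell^2n^2}-\ell n\Bigr),&0\le \ell n\le\gamma A,\\[4pt]
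\ell\min(n,N),&\ell n\ge\gamma A,
\end{cases}
\end{equation}
and $N=\infty$ exactly for solutions of type {\rm (III)}. Consequently all solutions satisfy
\[
C^{-1}\rho_0^{\gamma}\le\inf_{n\ge0}\rho_n\le C\rho_0^{\gamma}.
\]
The constant $C$, the error bound and the threshold for $A$ depend only on $q$ and $t_0$.
\end{theorem}

\subsection{Outline of the Paper}
Section \ref{s:space} describes the initial value space and gives two exact relations for the energy. In Section \ref{s:dyn} we show that, along a suitable sequence of times, one of these relations always has a small remainder. The three theorems follow from this. The calculations in coordinates are collected in Appendices \ref{a:one} and \ref{a:three}.

\section{The Initial Value Space}\label{s:space}

\subsection{Resolution of the Initial Value Space}
We recall the surface of \cite{Sak,JL} in the coordinates $(x,y)=(w_n,w_{n+1})$. Four blow-ups of $\mathbb P^1\times\mathbb P^1$ at corners give a toric surface with eight boundary curves, along which $(x,y)$ has the orders
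\begin{equation}\label{rays}
(0,1),\ (-1,1),\ (-2,1),\ (-1,0),\ (0,-1),\ (1,-2),\ (1,-1),\ (1,0).
\end{equation}
Four more blow-ups, at smooth points of four different boundary curves, give the surface $S_n$. The proper transform $D$ of the boundary is a cycle of eight $(-2)$-curves $D_i$. The complement $X_n=S_n\setminus D$ is the disjoint union of the torus $(\C^*)^2$ and four affine lines. Each line is given by $\varepsilon=0$ in a chart $(\varepsilon,r)$:
\begin{equation}\label{charts}
\begin{aligned}
L_{n-1}&:\ \Bigl(x,\frac{y-t_{n+1}}x\Bigr),&\qquad L_n&:\ \Bigl(y,\frac{xy^2+q}y\Bigr),\\
L_{n+1}&:\ \Bigl(x,\frac{x^2y+p}x\Bigr),& L_{n+2}&:\ \Bigl(y,\frac{x-t_n}y\Bigr).
\end{aligned}
\end{equation}
For $n=-1$ these are the affine parts of the lines $E_1,E_8,E_7,E_2$ of \cite{JL}.

The iteration is an isomorphism $X_n\to X_{n+1}$ that respects the names of the lines (Appendix \ref{a:one}), so we identify all the $X_n$ with one surface $X$. It preserves the symplectic form $d\log w_n\wedge d\log w_{n+1}$. By \eqref{charts}, $w_n$ has divisor $L_{n-1}-2L_n+L_{n+1}$, and every Laurent monomial in $w_n,w_{n+1}$ is a holomorphic map $X\to\mathbb P^1$.

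Define
\[
P_n=\frac{w_{n+1}+p\,w_n-p\,t_n}{w_nw_{n+1}},\qquad z_n=(w_n,w_{n+1},P_n).
\]
In the first and last charts of \eqref{charts} we have $P_n=(r+p)/y$ and $P_n=(1+pr)/x$ respectively. Hence $z_n$ identifies $X\setminus(L_n\cup L_{n+1})$ with $\Sigma_{t_n}$, where
\[
\Sigma_t=\{(x,y,P)\in\C^3:\ xyP=y+px-pt\}.
\]
These surfaces remain smooth at $t=0$, where two base points merge. The surface $\Sigma_0$ is the union of the torus and the line $x=y=0$.

\subsection{Divisors}
Put
\[
h_n=t_nH_n,\qquad Y_n=t_n/w_n,\qquad Z_n=t_{n-1}w_nw_{n+1}.
\]
Equation \eqref{qP1} reads $w_{n-1}w_nw_{n+1}=1-Y_n$. It gives
\begin{gather}
Z_n=(1-Y_n)Y_{n-1},\qquad \lambda Z_{n-1}=(1-Y_n)Y_{n+1},\label{ZY}\\
h_n=\lambda Z_{n-1}+Y_n+Z_n,\qquad 1-h_n=(1-Y_n)(1-Y_{n-1}-Y_{n+1}),\label{hY}\\
H_n=P_n+q\,w_nw_{n+1},\qquad H_{n+1}=qP_n+p\,w_nw_{n+1}.\label{HP}
\end{gather}
Eliminating $P_n$ from \eqref{HP}, we obtain
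\begin{equation}\label{unit}
h_{n+1}=h_n-(1-\lambda)Z_n .
\end{equation}
Together with \eqref{hY}, this yields
\begin{equation}\label{side}
h_{n-1}=Z_{n-1}+Y_n+Z_n,\qquad h_{n+1}=\lambda Z_{n-1}+Y_n+\lambda Z_n,
\end{equation}
and hence
\begin{equation}\label{double}
h_{n+2}=\lambda h_n+(1-\lambda)Y_{n+1}.
\end{equation}
By \eqref{HP}, $H_n$ is regular off $L_n\cup L_{n+1}$ and off $L_{n-1}\cup L_n$, so it is regular on $X\setminus L_n$. By \eqref{unit}, it has a simple pole along $L_n$ and is infinite at every point of that line.

\begin{lemma}\label{distance}
Fix $n$. The functions $\rho_n$ and $\rho_{n+1}$ are finite and continuous on $X$. Near any point of $D\subset S_n$, both are comparable to $1/|f|$, where $f$ is a local equation of $D$. In particular, $\rho_n$ is proper, and $\rho_{n+1}/\rho_n$ is bounded above and away from zero.
\end{lemma}

\begin{proof}
At most one of three consecutive $H_k$ is infinite at a given point, which proves the first claim.

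Let $n-1\le k\le n+2$. By \eqref{ZY}, \eqref{hY} and \eqref{side}, $H_k$ is a combination of $xy$, $1/x$, $1/y$, $1/(xy)$ with non-zero coefficients. By \eqref{rays}, the least order of these monomials along each $D_i$ is $-1$, and distinct monomials cannot cancel along a toric curve. So the polar divisor of $H_k$ is $D+\overline{L}_k$.

Since $D\cdot D_i=0$, the zero divisor of $H_k$ misses every $D_i$ except the one met by $\overline L_k$. Thus $fH_k$ is a unit at every point of $D$, apart from smooth points of $D$ on that one component. Different $k$ give different components. At each point of $D$, therefore, at least two of the three functions in the median are comparable to $1/|f|$.
\end{proof}

\subsection{The limiting surface}\label{s:limit}
In the construction of $S_n$, replace the centres $(t_n,0)$ and $(0,t_{n+1})$ by the origin and the point $y/x=-p$ on its exceptional curve. The boundary becomes a cycle of nine $(-2)$-curves, which is the type $A_8^{(1)}$. We denote its complement by $X_\infty$.

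This surface consists of the torus and three affine lines, lying over the boundary points $y/x=-p$, $xy^2=-q$ and $x^2y=-p$. The autonomous map $\Theta(x,y)=(y,1/(xy))$ permutes these points cyclically, so it extends to an automorphism of $X_\infty$ of order three. The function $P=(y+px)/(xy)$ identifies the union of the torus and the first line with $\Sigma_0$. Hence
\begin{equation}\label{Xinf}
X_\infty=\Sigma_0\cup\Theta^{-1}\Sigma_0\cup\Theta^{-2}\Sigma_0,
\end{equation}
and any two of these open sets meet in the torus.

\section{Dynamics}\label{s:dyn}

By Lemma \ref{distance}, the theorems are unaffected by shifting $n$ by a fixed multiple of three. We may therefore assume that $|t_0|$ is as small as we need in terms of $q$. The notation $f\lesssim g$ means $|f|\le C|g|$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Until \S\ref{s:summary}, all implied constants depend only on $q$.

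The solutions lying on none of the lines $L_k$ are dense in $X$. The estimates in the lemmas of \S\ref{s:div} involve finitely many continuous functions at a time, and their hypotheses are strict inequalities. It is therefore enough to verify them when all the $w_k$ involved are finite and non-zero.

\subsection{Dynamics near the anti-canonical divisor}\label{s:div}
Call $[m,m+1]$ a \emph{unit step} of weight $|w_mw_{m+1}|$, and $[m,m+2]$ a \emph{double step} of weight $|1/w_{m+1}|$. If a step has finite weight, $H$ is finite at both of its ends. For steps of bounded weight, \eqref{unit} and \eqref{double} become
\begin{equation}\label{steps}
h_{m+1}=h_m+O(t_m),\qquad h_{m+2}=\lambda h_m+O(t_m)
\end{equation}
respectively. The next lemma shows that such steps can be taken indefinitely, with a bound independent of the solution.

\begin{lemma}\label{path}
For every solution there are integers $m_0<m_1<\cdots$, with $m_0\in\{0,1\}$, such that each $[m_i,m_{i+1}]$ is a step of weight less than $2$.
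\end{lemma}

\begin{proof}
Let $\alpha_m$ be the smaller weight of the two steps beginning at $m$, and $\beta_m$ the smaller weight of the two steps ending there. If $\alpha_m>1$, then $|w_m|=|w_mw_{m+1}|\,|1/w_{m+1}|>1$, so $|Y_m|<|t_m|$. From
\[
w_mw_{m+1}=\frac{1-Y_m}{w_{m-1}},\qquad \frac1{w_{m+1}}=\frac{w_{m-1}w_m}{1-Y_m}
\]
we conclude that in all cases
\[
\alpha_m\le\max\bigl(1,\ \beta_m/(1-|t_m|)\bigr).
\]
The steps $[0,1]$, $[1,2]$, $[0,2]$ cannot all have weight greater than $1+|t_1|$. Otherwise $|w_1|<1$, whereas the product of the first two weights is $|w_1-t_1|$. Begin with the lightest of these three steps, and always continue with the lighter available step. Every weight is then at most $(1+|t_1|)\prod_{n\ge1}(1-|t_n|)^{-1}<2$.
\end{proof}

For each solution we fix such a sequence. We call it the \emph{path}, and its terms the \emph{vertices}. If there are $\nu$ double steps between the vertices $m<m'$, then \eqref{steps} gives
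\begin{equation}\label{mono}
h_{m'}=\lambda^\nu h_m+O(t_m).
\end{equation}

\begin{lemma}\label{size}
If $n\ge2$ and $m$ is a vertex with $|m-n|\le1$, then $\rho_n\asymp1+|H_m|$. Hence $\rho_{n+1}\asymp\rho_n$ uniformly for $n\ge2$.
\end{lemma}

\begin{proof}
By \eqref{steps}, the values of $1+|H|$ at the ends of a step of bounded weight are comparable. The median of three numbers lies between any two of them. So it suffices to find a step of bounded weight inside $[n-1,n+1]$ with a vertex as one end.

The path supplies such a step unless $n$ is a vertex between two double steps. In that case, if $|w_n|\le1$, the two unit steps at $n$ have weights with product $|w_n-t_n|<2$. If $|w_n|>1$, then $|w_nw_{n+1}|=|1-Y_n|/|w_{n-1}|<4$. The last claim follows because $n$ or $n+1$ is a vertex.
\end{proof}

We say that the path has a \emph{run} at $m$ if it contains the three unit steps from $m-1$ to $m+2$.

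\begin{lemma}\label{run}
A run at $m$ is either \emph{low}, meaning that $h_m$ and $Y_{m+1}$ are $O(t_m)$, or \emph{high}, meaning that $h_m$ and $Y_m$ are $1+O(t_m)$.
\end{lemma}

\begin{proof}
Here $Z_{m-1},Z_m,Z_{m+1}$ are $O(t_m)$. By \eqref{hY} and \eqref{unit}, both $Y_m$ and $Y_{m+1}$ equal $h_m+O(t_m)$. Thus $1-Y_m$ and $Y_{m+1}$ have sum $1+O(t_m)$. Their product is $O(t_m)$ by \eqref{ZY}, so one of them is $O(t_m)$.
\end{proof}

We record the position of a solution along a level curve of the energy by means of
\[
\phi_m=w_m^2w_{m+1},\qquad \psi_m=w_{m-1}w_m^2 .
\]
We use the maximum norm on $\C^3$.

\begin{lemma}\label{chart}
Suppose that $|1/w_{m+1}|<M$, where $M$ depends only on $q$, and put $R=1+|H_m|$. Then $R^{-2}\lesssim\phi_m\lesssim R^2$. If also $|t_m|R<1$, then $\|z_{m-1}\|\lesssim R$ and $w_{m-1}w_m\lesssim1$.
\end{lemma}

\begin{proof}
Put $u=1/w_m$ and $v=w_mw_{m+1}$. Then $|uv|>1/M$ and, by \eqref{HP},
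\[
H_m=(1-Y_{m+1})u+qv+p/w_{m+1}.
\]
Hence $u\lesssim|v|+R$ and $v\lesssim|u|+R$. If $|u|\le1$, then $|1/u|\le M|v|\lesssim R$. So $1/u\lesssim R$ in all cases, and likewise $1/v\lesssim R$. It follows that $u/v$ and $\phi_m=v/u$ are both $O(R^2)$. The remaining bounds follow from $w_m=1/u$ and
\[
w_{m-1}=\frac{1-t_mu}{v},\quad w_{m-1}w_m=\frac1{w_{m+1}}-\frac{t_m}v,\quad P_{m-1}=pH_m-p^2w_{m-1}w_m.\qedhere
\]
\end{proof}

Let $R_0$ be a large constant depending only on $q$. Call a double step of the path, beginning at $m$, \emph{regular} if $|H_m|>R_0$ and $|\lambda h_m|\notin[1/2,2]$.

\begin{lemma}\label{block}
After a regular double step at $m$, the next double step begins at $m'=m+2+j$ for some $j\in\{0,1,2\}$. With $R=|H_m|$ and $g=\max(1,|h_m|)$, we have
\[
\frac{h_{m'}}{h_m}=\lambda+O(R^{-1}),\qquad
\frac{H_{m'}}{H_m}=q^{j-1}+O(R^{-1}),\qquad
\frac{\phi_{m'}}{\phi_m}\asymp gR^{3(j-1)}.
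\]
\end{lemma}

\begin{proof}
From $m+2$ until the next double step, \eqref{mono} gives $h_k=\lambda h_m+O(t_m)$. For such $k\le m+5$ we therefore have $H_k\asymp R$ and $1-h_k\asymp g$. Lemma \ref{run} excludes a run at $m+3$, so $j\le2$. The first two estimates follow.

For the third, we use the following consequences of \eqref{qP1} and \eqref{hY}:
\[
\phi_k\psi_{k+2}=(1-Y_{k+1})^2,\quad
\psi_k\phi_{k+1}=1-h_k+Z_k,\quad
\phi_k\psi_k=w_k^3(1-Y_k).
\]
The first gives $\phi_m\psi_{m+2}\asymp1$. The second gives $\psi_k\phi_{k+1}\asymp g$ on each of the $j$ unit steps.

Suppose that $k\in[m+2,m']$ lies between two steps of equal length. Then $Y_k=h_k+O(|t_k|(1+|h_k|))$. This follows from the first formula of \eqref{hY} for unit steps, and from the second for double steps. So $Y_k\asymp h_k$, $1-Y_k\asymp g$ and $w_k\asymp1/R$, and the third identity gives $\phi_k\psi_k\asymp gR^{-3}$. We obtain
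\begin{align*}
j=0:&\quad \phi_{m+2}\asymp gR^{-3}/\psi_{m+2}\asymp gR^{-3}\phi_m,\\
j=1:&\quad \phi_{m+3}\asymp g/\psi_{m+2}\asymp g\,\phi_m,\\
j=2:&\quad \phi_{m+4}\asymp g/\psi_{m+3}\asymp R^3\phi_{m+3}\asymp gR^3\phi_m.\qedhere
\end{align*}
\end{proof}

The integer $j$ can be eliminated from these estimates. Put $a_m=\log|H_m|$, $b_m=\max(0,\log|h_m|)$ and $\ell=\log|q|$. Since $b_m\le a_m\le R$, the changes from $m$ to $m'$ are
\begin{align*}
\Delta(9a^2)&=18\ell(j-1)a_m+O(1),\\
\Delta(b^2)&=-6\ell b_m+O(1),\\
\Delta\log|\phi|&=b_m+3(j-1)a_m+O(1).
\end{align*}
Thus $9a^2-b^2-6\ell\log|\phi|$ changes by only $O(1)$. It plays the role of an adiabatic invariant in classical averaging. By Lemma \ref{chart}, $\log|\phi|=O(a)$ at these double steps, and $a$ changes by $O(1)$ from one to the next. Consequently, if double steps begin at $m<m'$ and all those beginning in $[m,m')$ are regular, then
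\begin{equation}\label{adiabatic}
9a_{m'}^2-b_{m'}^2=9a_m^2-b_m^2+O(a_m+m'-m).
\end{equation}

\subsection{Dynamics near the torus and the exceptional lines}
Appendix \ref{a:three} shows that $z_{n+3}=\Phi_{t_n}(z_n)$, where
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_t(x,y,P)=\Bigl(\sigma\chi,\ \ \frac y\chi-\frac{\lambda t(yP-p)}{\chi^2},\ \ P+\frac{p^2ty}{\chi}-\lambda t\sigma\Bigr),\\
\sigma=\frac{x-t}{1-tP},\qquad \chi=1-p^2ty\sigma .
\end{gathered}
\end{equation}
By continuity, this holds whenever $z_n$ is finite and the denominators do not vanish. Note that $\Phi_0$ is the identity of $\C^3$.

\begin{lemma}\label{trap}
There is $\delta>0$ such that, for every $R\ge1$, the limit
\[
\Psi_t(z)=\lim_{k\to\infty}\Phi_{\lambda^kt}\circ\cdots\circ\Phi_{\lambda t}\circ\Phi_t(z)
\]
exists uniformly, and is holomorphic, for $\|z\|<R$ and $|t|R^2<\delta$. The limit and all the finite compositions equal $z+O(tR^3)$.
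\end{lemma}

\begin{proof}
For small $\delta$ and $\|z\|<2R$, the denominators in \eqref{Phi} are close to $1$, and $\Phi_t(z)=z+O(tR^3)$. As long as the iterates remain in this ball, the $k$th displacement is $O(\lambda^ktR^3)$. The sum of these bounds is $O(\delta R)$, which is less than $R$ for small $\delta$. So the iterates never leave the ball, and they converge uniformly.
\end{proof}

For $j\in\mathbb Z/3$, let $\Omega_j$ be the set of solutions for which $z_n$ has a limit $\Lambda_j\in\C^3$ along $n\equiv j$. This limit lies in $\Sigma_0$. By Lemma \ref{trap}, $\Omega_j$ is open, the convergence is locally uniform, and locally $\Lambda_j=\Psi_{t_n}\circ z_n$ for large $n\equiv j$. Put $\Omega=\Omega_0\cup\Omega_1\cup\Omega_2$. Lemmas \ref{chart} and \ref{trap} provide $\delta'>0$, depending only on $q$ and $M$, such that
\begin{equation}\label{criterion}
|1/w_{m+1}|<M\quad\text{and}\quad |t_m|(1+|H_m|)^2<\delta'
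\end{equation}
together imply that the solution lies in $\Omega$.

\begin{proposition}\label{bij}
The map $\Lambda_j:\Omega_j\to\Sigma_0$ is a biholomorphism. For each solution in $\Omega_j$ there is a holomorphic germ $z(t)$ at $t=0$ with $z_n=z(t_n)$ for all large $n\equiv j$. Solutions in $\Omega_j$ are of type {\rm (I)} if $\Lambda_j$ lies in the torus, and of type {\rm (II)} with parameters $(j,P)$ if $\Lambda_j=(0,0,P)$.
\end{proposition}

The local construction of the germ is of the standard $q$-Briot--Bouquet kind; compare \cite{JR}.

\begin{proof}
By Cauchy's estimates, $\Psi_t$ is injective on any fixed ball when $t$ is small. So $\Lambda_j$ is injective.

Let $\zeta\in\Sigma_0$. The implicit function theorem gives a holomorphic germ $z(t)$ with $z(0)=\zeta$ and $\Psi_t(z(t))=\zeta$. Since $\Psi_{\lambda t}\circ\Phi_t=\Psi_t$, it satisfies
\begin{equation}\label{germ}
z(\lambda t)=\Phi_t(z(t)).
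\end{equation}
We must check that $z(t)\in\Sigma_t$. Put $G(z,t)=xyP-y-px+pt$. As $\Psi_t$ maps $\Sigma_t$ into $\Sigma_0$ and $dG\ne0$, we have $G(\Psi_t(z),0)=U(z,t)G(z,t)$ near $(\zeta,0)$, with $U$ holomorphic. Setting $t=0$ gives $U(z,0)=1$, so $G(z(t),t)=0$ for small $t$.

For large $n\equiv j$, the point $z(t_n)$ therefore defines a solution, and its limit is $\zeta$ by \eqref{germ}. Thus $\Lambda_j$ is a holomorphic bijection between smooth surfaces, and so a biholomorphism.

By Appendix \ref{a:three}, $w_{n+2}=1/(y\sigma)$. If $\zeta$ lies in the torus, the solution is of type (I). If $\zeta=(0,0,P)$, write $x=x_1t+O(t^2)$ and $y=y_1t+O(t^2)$. Then \eqref{germ} gives $\lambda x_1=x_1-1$ and $\lambda y_1=y_1+\lambda p$. Hence
\[
x\sim\frac t{1-\lambda},\qquad y\sim\frac{pt}{1-\lambda^{-1}},\qquad
\frac1{y\sigma}\sim\frac{(1-\lambda)(1-\lambda^{-1})}{(p^2t)^2},
\]
and $H_n\to P$ by \eqref{HP}. This is type (II).
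\end{proof}

For a solution of type (II) and $n\equiv j$, the coordinates \eqref{charts} near $L_{n+2}$ in the fibre $S_{n+1}$ are $(w_{n+1},P_n)$, and they tend to $(0,P)$. So although single steps move points away from an exceptional line, as shown in \cite{JL}, these trajectories return ever closer to it.

\subsection{Dynamics near the origin}
We now show that a solution can avoid $\Omega$ only by tending to the origin.

\begin{proposition}\label{dich}
For every compact set $K\subset X$ there is $N$ such that all solutions in $K\setminus\Omega$ satisfy $Y_n=1+O(t_n)$ for $n\ge N$.
\end{proposition}

\begin{proof}
Take a solution outside $\Omega$. A low run would satisfy \eqref{criterion}, because $|t_0|$ is small. So every run is high.

Suppose that the path has no run between the vertices $m$ and $m'$. For each vertex $k\in[m,m']$, there are then at least $(m'-k-2)/4$ double steps between $k$ and $m'$. By \eqref{steps},
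\[
h_{m'}\lesssim|q|^{-3(m'-m)/4}|h_m|+\sum_{k=m}^{m'}|q|^{-3(m'-k)/4}|t_k|
\lesssim|q|^{-3(m'-m)/4}\bigl(|h_m|+|t_m|\bigr).
\]
Therefore
\[
|t_{m'}|(1+|H_{m'}|)^2\lesssim|q|^{-(m'-m)/2}(1+|H_m|)^2 .
\]
A stretch without runs has a double step among its last three steps, and \eqref{criterion} must fail there. Hence every vertex $m$ is followed by a run within time $O(\log(2+|H_m|))$. In particular there are infinitely many runs. By Lemma \ref{size}, the first occurs before a time that depends only on $\max_K\rho_2$.

If there are $\nu$ double steps between two high runs, \eqref{mono} gives $\lambda^\nu=1+O(t_0)$, which forces $\nu=0$. So all steps after the first run are unit steps. There is then a high run at every later $n$, and $Y_n=1+O(t_n)$.
\end{proof}

Propositions \ref{bij} and \ref{dich} show that $Q=X\setminus\Omega$. In particular, $Q$ is closed. Its local description below uses a contraction argument, as in \cite{Jos,Hol}. The uniformity in Proposition \ref{dich} is what makes the description global.

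\begin{proposition}\label{curve}
The set $Q$ is a closed submanifold of $X$ biholomorphic to $\C$.
\end{proposition}

\begin{proof}
Write $w_n=t_n(1+e_n)$, so that \eqref{qP1} becomes
\begin{equation}\label{e}
e_n=t_n^3(1+e_{n-1})(1+e_n)^2(1+e_{n+1}).
\end{equation}
For $N\ge0$, let $Q_N$ be the set of solutions with $|e_n|<1/2$ for all $n\ge N$. On $Q_N$ we have $e_n=O(t_n^3)$ for $n>N$. Thus $Q$ is the increasing union of the $Q_N$.

Fix $e_N$ with $|e_N|<1/2$. As $|t_0|$ is small, the right side of \eqref{e} is a contraction of the ball $\sup_{n>N}|e_n|\le1/2$ into its interior, and it depends holomorphically on $e_N$. So in the coordinates $(e_N,e_{N+1})$, the set $Q_N$ is a holomorphic graph over the disc $|e_N|<1/2$. By Proposition \ref{dich}, each point of $X$ has a neighbourhood in which $Q$ coincides with $Q_N$ for all large $N$. Hence $Q$ is a closed submanifold, and each $Q_N$ is open in it.

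Let $d_n$ be the difference of the sequences $e_n$ of two solutions in $Q_N$. Subtracting their equations \eqref{e} gives, for $n>N$,
\[
d_n=t_n^3\bigl[(1+O(t_n^3))\,d_{n-1}+O(d_n)+O(d_{n+1})\bigr].
\]
Taking suprema gives $\sup_{k\ge n}|d_k|\lesssim t_n^3d_{n-1}$. Substituting this bound back, we obtain
\begin{equation}\label{d}
d_n=t_n^3\,d_{n-1}\bigl(1+O(t_n^3)\bigr).
\end{equation}

Let $e^*$ be the solution in $Q_0$ with $e^*_0=0$. By \eqref{d}, the limit
\[
\kappa=\lim_{n\to\infty}\frac{e_n-e_n^*}{(t_1\cdots t_n)^3}
\]
exists uniformly on each $Q_N$, so it is holomorphic on $Q$. It is injective, because the product of the factors $1+O(t_n^3)$ in \eqref{d} is non-zero. On $Q_N$ we have
\begin{equation}\label{kappa}
(t_1\cdots t_N)^3\,\kappa=(e_N-e_N^*)\bigl(1+O(t_N^3)\bigr).
\end{equation}
By Rouch\'e's theorem, $\kappa(Q_N)$ contains the disc of radius $\frac14|t_1\cdots t_N|^{-3}$ about $0$. So $\kappa$ maps $Q$ onto $\C$.
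\end{proof}

\subsection{Summary of behaviours}\label{s:summary}
We now assemble these results. From here on, implied constants may also depend on $t_0$.

\begin{proof}[Proof of Theorem \ref{T1}]
The listed behaviours are mutually exclusive, and Propositions \ref{bij} and \ref{dich} show that they are exhaustive. A solution of type (I) lies in $\Omega_0$, with $\Lambda_0=(a,b,1/a+p/b)$. A solution of type (II) lies in $\Omega_j$, with $\Lambda_j=(0,0,P)$. Existence, uniqueness and convergence of the series now follow from Proposition \ref{bij} and the formula $w_{n+2}=1/(y\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Any two of the sets $\Omega_j$ meet in the set of solutions of type (I). On that set, each map $\Theta^{-j}\circ\Lambda_j$ equals $(a,b)$. By \eqref{Xinf}, these maps glue to a biholomorphism $\Omega\to X_\infty$. The convergence is locally uniform and $d\log w_n\wedge d\log w_{n+1}$ is independent of $n$, so this form equals $d\log a\wedge d\log b$.

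By Proposition \ref{curve}, it remains to show that $Q$ lies in no algebraic curve. If it did, it would be an irreducible component of that curve, since it is closed, smooth and connected. It would then be an affine line with algebraic coordinate $\kappa$, and $H_1,H_2,H_3$ would be rational functions of $\kappa$. Hence $\rho_2\asymp|\kappa|^s$ as $\kappa\to\infty$, for an integer $s$. Since $\rho_2$ is proper, $s\ge1$.

Now take the point of $Q_N$ with $e_N=1/4$, for large $N$. By \eqref{kappa}, $\log|\kappa|\asymp N^2$. On the other hand, \eqref{H} gives $\rho_{N+2}\lesssim1/t_N$, and so $\log\rho_2=O(N)$ by Lemma \ref{size}. This contradicts $s\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{distance} and \ref{size}, it suffices to estimate $a_m=\log|H_m|$ along the path. There are three stages.

\emph{Repulsion.} Since $A$ is large, Lemma \ref{run} shows that a double step begins at some $m=O(1)$. There $a_m$ and $b_m$ equal $A+O(1)$. Double steps with $|\lambda h_m|>2$ are regular, because $|t_0|$ is small, and each lowers $\log|h|$ by at least $\ell$. So the first double step with $|\lambda h_m|\le2$ begins at a time $N_1=O(A)$, and $h_{N_1}\asymp1$.

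At double steps with $m\le N_1$ we have $a_m=O(A)$ and $b_m=a_m-\ell m+O(1)$. Thus \eqref{adiabatic} gives
\[
9a_m^2-(a_m-\ell m)^2=8A^2+O(A).
\]
Equivalently, $(8a_m+\ell m)^2=64A^2+9\ell^2m^2+O(A)$, which yields the first line of \eqref{law} up to time $N_1$. At $m=N_1$ we have $a_m=\ell m+O(1)$, and so $\ell N_1=\gamma A+O(1)$.

\emph{Delay.} Let $N_2\in[N_1,\infty]$ be the first vertex from $N_1$ on at which a double step with $|\lambda h_m|<1/2$ begins. By \eqref{mono}, $h_m\asymp1$ at all vertices in $[N_1,N_2]$. Hence $\log\rho_n=\ell n+O(1)$ in this range. If $N_2=\infty$, the solution is of type (III), since $\rho_n$ is bounded for each solution in $\Omega$ by \eqref{HP} and Lemma \ref{size}.

\emph{Capture.} Suppose that $N_2<\infty$, and put $B=a_{N_2}=\ell N_2+O(1)$. This is large, since $N_2\geq N_1$. Consider the double steps beginning at times $m$ with $0\le m-N_2\le3B/\ell+4$. If those from $N_2$ up to but excluding $m$ are regular, then $|\lambda h_m|<1/2$ by Lemma \ref{block}, and \eqref{adiabatic} gives $9a_m^2=9B^2+O(B)$. So $a_m=B+O(1)$, and the step at $m$ is regular too. By induction, this holds for all of these steps.

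One of them has $\ell(m-N_2)\ge3B$. There $R=1+|H_m|\asymp e^B$ and $t_m\lesssim R^{-4}$. Lemmas \ref{chart} and \ref{trap} give
\[
\|z_{m-1}\|\lesssim R,\qquad w_{m-1}w_m\lesssim1,\qquad z_n=z_{m-1}+O(1/R)
\]
for all $n=m-1+3k$ with $k\ge0$. For these $n$ we get $w_nw_{n+1}=O(1)$ and $P_n=pH_m+O(1)$. By \eqref{HP}, $H_n\asymp H_{n+1}\asymp R$, and so $\rho_n\asymp R$. Therefore $\log\rho_n=\ell N_2+O(1)$ for all $n\ge N_2$. Such a solution is not of type (III), for which $\rho_n\to\infty$.

This proves \eqref{law} with $N=\max(N_2,\gamma A/\ell)$. The first expression in \eqref{law} decreases from $A$ to $\gamma A$, and the second is at least $\gamma A$. This gives the estimate of $\inf\rho_n$ for large $A$. For bounded $A$ it follows from $1\le\inf\rho_n\le\rho_0$.
\end{proof}

\section{Conclusions}

The behaviour as $n\to+\infty$ divides the initial value space of $q{\rm P}_{\rm I}$ into a copy of $(\C^*)^2$ and four copies of $\C$. The torus is open, dense and of full measure, and it consists of the solutions that tend to cycles of period three. Three of the curves consist of unbounded solutions of type (II). The fourth is the global stable set of the saddle found by Joshi and Lobb.

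The anti-canonical divisor repels only by a limited amount. A trajectory starting near it moves away until $|t_n|\rho_n$ is of order one. It may then follow the quicksilver solutions for some time, after which its distance from the divisor stays fixed up to a bounded factor. The exponent $\gamma=\sqrt{8/9}$ is the square root of the ratio of the numbers of boundary components of $X$ and $X_\infty$.

We have not treated $|q|=1$ or the limit $n\to-\infty$. It would be interesting to know whether $q{\rm P}_{\rm II}$ and $q{\rm P}_{\rm III}$ have analogues of \eqref{unit}, \eqref{double} and Lemma \ref{path}, on which the global argument rests.

\appendix

\section{The mapping on exceptional lines}\label{a:one}

Put $t=t_n$. One step of \eqref{qP1} is $x'=y$, $y'=(y-pt)/(xy^2)$. We check that it is holomorphic from $X_n$ to $X_{n+1}$, writing $(\varepsilon',r')$ for the charts \eqref{charts} of $X_{n+1}$.

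\subsection{The torus}
If $y\ne pt$, the image lies in the torus. Near $y=pt$, the chart of $L_{n+3}$ gives $(\varepsilon',r')=(y',xy^2)$.

\subsection{The line $L_{n-1}$}
Here $y=pt+\varepsilon r$ and $y'=r/y^2$. The image lies in the torus if $r\ne0$. Near $r=0$, the chart of $L_{n+3}$ gives $(\varepsilon',r')=(r/y^2,\varepsilon y^2)$.

\subsection{The line $L_n$}
Here $y'=(\varepsilon-pt)/(\varepsilon r-q)$. The chart of $L_n$ in $X_{n+1}$ gives
\[
\varepsilon'=\varepsilon,\qquad r'=\frac{1-p^2tr}{\varepsilon r-q}.
\]

\subsection{The line $L_{n+1}$}
Here $y=(\varepsilon r-p)/\varepsilon^2$, and $\eta=1-pt/y=1+O(\varepsilon^2)$ is holomorphic. The chart of $L_{n+1}$ in $X_{n+1}$ gives
\[
\varepsilon'=\frac{\varepsilon\eta}{\varepsilon r-p},\qquad
r'=\frac1{\varepsilon'}\Bigl(\frac{\eta^2}{\varepsilon r-p}+q\Bigr).
\]
The bracket vanishes at $\varepsilon=0$, so $r'$ is holomorphic.

\subsection{The line $L_{n+2}$}
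The chart of $L_{n+2}$ in $X_{n+1}$ gives
\[
\varepsilon'=\varepsilon,\qquad r'=\frac{1+pr}{t+\varepsilon r}.
\]

The equation and the list \eqref{charts} are invariant under reversing $n$ and exchanging $p$ with $q$. So the inverse map is holomorphic as well.

\section{The third iterate}\label{a:three}

Let $(x,y,P)=z_n$ and $t=t_n$. The definition of $P_n$ gives $1-tP=(1-Y_n)(1-Y_{n+1})$. The quantity $\sigma$ in \eqref{Phi} therefore satisfies
\[
\sigma=\frac{x}{1-Y_{n+1}},\qquad P=\frac1\sigma+\frac py,\qquad w_{n+2}=\frac1{y\sigma},
\]
and $\chi=1-Y_{n+2}$. Dividing two consecutive equations $w_{k-1}w_kw_{k+1}=1-Y_k$ gives
\[
\frac{w_{k+3}}{w_k}=\frac{1-Y_{k+2}}{1-Y_{k+1}}.
\]
Taking $k=n$ and $k=n+1$, and using $y/\sigma=yP-p$, we find
\[
w_{n+3}=\sigma\chi,\qquad
w_{n+4}=\frac y\chi\Bigl(1-\frac{\lambda t}{\sigma\chi}\Bigr)=\frac y\chi-\frac{\lambda t(yP-p)}{\chi^2}.
\]
Finally,
\[
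P_{n+3}=\frac1{w_{n+3}}+\frac{p(1-Y_{n+3})}{w_{n+4}}=\frac1{\sigma\chi}+\frac{p\chi}y
=P+(1-\chi)\Bigl(\frac1{\sigma\chi}-\frac py\Bigr).
\]
Since $1-\chi=p^2ty\sigma$, this is the third component of \eqref{Phi}.

\end{document}
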